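\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\bH}{\mathbf H}
\newcommand{\bU}{\mathbf U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\sC}{\mathsf C}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
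\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Graphs of Hecke operators in all ranks]{A closed formula for the graphs of Hecke operators of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We give a closed formula for the multiplicities in the graph of the Hecke operator $\Phi_{x,r}$ for $\mathrm{GL}_n$ over an elliptic function field, valid for all $n$, $x$ and $r$. We also give a numerical criterion for one vector bundle on an elliptic curve to embed into another. If the constant field is not too small, the criterion determines the edges for $\deg x=r=1$ in every rank, and the edges at a geometrically stable vertex for all $x$ and $r$. An example of rank six over $\FF_2$ shows that a condition on the field is needed.

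\tableofcontents

\section*{Introduction}

Let $X$ be an elliptic curve over $\FF_q$. An unramified automorphic form for $\mathrm{GL}_n$ over the function field of $X$ is a function on the set $\Bun_nX$ of isomorphism classes of rank $n$ vector bundles. A Hecke operator acts by summing over the neighbours of a bundle in a weighted graph. The purpose of this article is to determine these graphs in every rank.

\subsection*{Graphs of Hecke operators}
Let $x$ be a closed point of degree $|x|$, let $\K_x$ be its skyscraper sheaf, and let $1\le r\le n$. For $\E,\E'\in\Bun_nX$ put
\[
m_{x,r}(\E,\E')=\#\{\E''\subset\E \mid \E''\cong\E',\ \E/\E''\cong\K_x^{\oplus r}\}.
\]
The graph $\G_{x,r}$ has vertex set $\Bun_nX$. It has an edge from $\E$ to $\E'$ of this multiplicity whenever the multiplicity is nonzero \cite{Lo13,Al19}.

Lorscheid \cite{Lo12} found the graphs for $\mathrm{PGL}_2$ and $|x|=1$. Alvarenga \cite{Al20} gave an algorithm for the general case, which repeatedly reorders products in the Hall algebra of $X$, and carried it out completely for $n=2$ and $|x|=r=1$. He considered an explicit description for all $n$, $x$ and $r$ to be out of reach \cite[Section 5]{Al20}. Alvarenga, Lorscheid and Pereira J\'unior \cite{ALP} later settled $n=3$, $|x|=1$, and described parts of the graphs with $n\le3$, $|x|=2$. Alvarenga and Mo\c co \cite{AM} treated the projective line in all ranks. For other curves they gave a reduction to lower rank when the slopes are suitably separated.

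\subsection*{The multiplicities}
Our first result is a formula without any restriction. We write $q_x=q^{|x|}$, and $\CT$ for the constant term of a series.

\begin{thmA}
For all $q,n,x,r$ and all $\E,\E'\in\Bun_nX$,
\begin{multline*}
m_{x,r}(\E,\E')=\frac{q_x^{r(n-r)/2}}{\#\Aut\E'}\sum_{\bp,\bq}G_\bp(\E)\,\overline{G_\bq(\E')}\\
\times\CT\Big[\mathsf e_{x,r}(z)\prod_{m\geq 1}\prod_{\rho\in\cP_m}\omega_m^{-n_\rho}\,\eta_{\bp,\rho}(z_\rho^{-1})\,(\mathsf S_m\eta_{\bq,\rho})(z_\rho)\Big].
\end{multline*}
\end{thmA}

The sum is finite. It runs over subdivisions $\bp,\bq$ of the Harder--Narasimhan polygons of $\E,\E'$ whose segments are coloured by characters $\rho$. The numbers $G_\bp(\E)$ are character sums of Green polynomials. The $\eta$'s are Laurent polynomials read off from the lattice points just below the segments, $\mathsf S_m$ is a symmetrization weighted by zeta functions, and $\mathsf e_{x,r}$ is a coefficient of an Euler factor. All of these are given without recursion in Definitions \ref{def:G}, \ref{def:eta} and \ref{def:e}. For geometrically stable bundles the formula is a single constant term (Corollary \ref{cor:stable}). Under a coprimality condition, it shows that $m_{x,1}(\E,\E')$ depends on $x$ only through its divisor class (Corollary \ref{cor:class}).

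Like the algorithm of \cite{Al20}, the proof starts from Fratila's tensor decomposition of the Hall algebra \cite{Fr} and from commutators of the kind found by Burban and Schiffmann \cite{BS}. We avoid reordering products by computing scalar products instead. These are given by Langlands' constant term formula, whose Hall algebra form goes back to \cite{Ka,KSV}. The functions $G_\bp$ imitate Green's basic characters \cite{Gr55}. A different explicit expression for the generators of the spherical Hall algebra is due to Negu\c t \cite{Ne}.

\subsection*{The edges}
The formula has signs, so it does not show at a glance which edges exist. For this we introduce \emph{positive} pairs of bundles (Definition \ref{def:pos}). Positivity is a finite numerical condition on the indecomposable summands over $\overline\FF_q$, modelled on Schofield's recursion for quivers \cite{Sc}. For regular bundles it amounts to an explicit list of inequalities (Corollary \ref{cor:reg}).

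\begin{thmB}
\begin{enumerate}
\item Over $\overline\FF_q$, a bundle $A$ is a subsheaf of a bundle $B$ if and only if $(A,B)$ is positive.
\item Let $|x|=1$ and $q\ge n$. Then $m_{x,1}(\E,\E')\ne0$ if and only if $\det\E\cong(\det\E')(x)$ and $(\E',\E)$ is positive.
\item The equivalence in \textup{(2)} can fail for $q=2$ and $n=6$.
\end{enumerate}
\end{thmB}

Part (2) also gives the edges of $\G_{x,n-1}$ for $|x|=1$. For $q\ge nr|x|$ it gives the edges of every $\G_{x,r}$ that have a geometrically stable endpoint. In the remaining cases we have no test for edges other than Theorem A.

The key to Theorem B is that a general morphism between two bundles on an elliptic curve is the direct sum of a surjection and an injection. General morphisms between semistable bundles without repeated summands were studied by Ballico and Russo \cite{BR} and by Chirvasitu \cite{Ch}. We allow arbitrary bundles. The inequalities for regular bundles are analogous to Hong's slopewise dominance on the Fargues--Fontaine curve \cite{Ho}.

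Section 1 collects the results that we quote. In Section 2 we compute the Hecke action, the commutators and the scalar products. Theorem A is proved in Section 3, and parts (1) and (2) of Theorem B in Section 4. Section 5 contains examples, including part (3).

\section{Background}

\subsection*{Notation}
Let $x_0$ be the origin of $X$ and $N_k=\#X(\FF_{q^k})$. Let $X_m$ and $\overline X$ be the base changes to $\FF_{q^m}$ and $\overline\FF_q$, and put $v=q^{-1/2}>0$. The class of a sheaf is $[\F]=(\rk\F,\deg\F)$, and the Euler form is $\langle(n,d),(n',d')\rangle=nd'-n'd$. Let $\mathbf Z$ be the set of classes of nonzero sheaves. For $\bv=(n,d)\in\mathbf Z$ put $\gamma(\bv)=\gcd(n,d)$ and $\mu(\bv)=d/n$.

Let $\cP_m$ be a set of representatives of the Frobenius orbits of size $m$ among the characters of $X(\FF_{q^m})$, and $\cP=\coprod_m\cP_m$. The characters $\rho\circ\Norm$, with $\rho\in\cP_m$ and $m\mid k$, represent the Frobenius orbits of characters of $X(\FF_{q^k})$. The orbit of $\rho\circ\Norm$ has size $m$ \cite[Section 3]{Fr}. For a closed point $x'$ of $X_m$, we write $\rho(x')$ for the value of $\rho$ at the sum of the geometric points of $x'$.

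\subsection*{Coherent sheaves on an elliptic curve}
The following facts are in \cite{At} and \cite[Section 1 and Appendix A]{BS}. Let $\sC_\mu$ be the category of semistable sheaves of slope $\mu$. Every sheaf is the direct sum of its Harder--Narasimhan factors $\F_\mu\in\sC_\mu$. For $\mu<\mu'$ we have $\Hom(\sC_{\mu'},\sC_\mu)=\Ext^1(\sC_\mu,\sC_{\mu'})=0$. A stable sheaf on $\overline X$ has primitive class. It is determined by its slope and its \emph{label}
\[
(\det\F)(-\deg\F\cdot x_0)\in\mathrm{Pic}^0\overline X=X(\overline\FF_q).
\]

The twist functors of $\mathcal O_X$ and $\K_{x_0}$ generate a group of derived autoequivalences. This group preserves labels, because the label is additive and vanishes on these two sheaves. If $g\in\mathrm{SL}_2(\Z)$ sends $\bv\in\mathbf Z$ to $(0,1)$, then $g$ is induced by an element $\Psi$ of the group with $\Psi(\sC_{\mu(\bv)})=\sC_\infty$. For $\F\in\sC_\mu$, the object $\Psi(\F)$ is a semistable bundle if $\mu<\mu(\bv)$, and $\Psi(\F)[-1]$ is one if $\mu>\mu(\bv)$.

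For a closed point $y$ and a partition $\lambda$, let $S^{(\lambda)}_{\mu,y}\in\sC_\mu$ correspond under such a $\Psi$ to the torsion sheaf of type $\lambda$ at $y$. Every sheaf is uniquely of the form
\begin{equation}\label{eq:type}
\F=\bigoplus_{\mu,y}S_{\mu,y}^{(\lambda(\mu,y))}.
\end{equation}
Put $a(\F)=\sum_{\mu<\mu'}\langle\F_\mu,\F_{\mu'}\rangle$. Then $\#\Aut\F=q^{a(\F)}\prod_\mu\#\Aut\F_\mu$, and the last factors are given by \cite[II.1]{Ma}.

On $\overline X$, the indecomposable bundles are the iterated self-extensions $S^{(i)}$ of length $i$ of the stable bundles $S$. Writing $h(A,B)=\dim\Hom(A,B)$, we have
\begin{equation}\label{eq:hom}
h(S^{(i)},S'^{(j)})=ij\max(0,\langle S,S'\rangle)+\delta_{S,S'}\min(i,j).
\end{equation}

\subsection*{The Hall algebra}
The Hall algebra $\bH$ has the isomorphism classes of sheaves as a $\mathbb C$-basis. Its product is $\F\,\G=v^{-\langle\F,\G\rangle}\sum h^{\mathcal H}_{\F,\G}\mathcal H$, where $h^{\mathcal H}_{\F,\G}$ counts subsheaves of $\mathcal H$ isomorphic to $\G$ with quotient isomorphic to $\F$. We use the Hermitian form $(\F,\G)=\delta_{\F,\G}/\#\Aut\F$, linear in the first variable. The coproduct $\Delta$ is the adjoint of the product. As the Euler form is skew-symmetric, Green's theorem says that $\Delta$ is an algebra homomorphism into the completed tensor square \cite{Gr95}, \cite[Section 2]{BS}.

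The sheaves $S_{\mu,y}^{(\lambda)}$ span a copy of the ring of symmetric functions \cite[III.3, III.4, III.7]{Ma}. In it, the elementary symmetric functions and the products of power sums satisfy
\begin{equation}\label{eq:mac}
\begin{gathered}
e_r(\mu,y)=q_y^{r(r-1)/2}S_{\mu,y}^{(1^r)},\qquad
p_\tau(\mu,y)=\sum_\lambda Q^\lambda_\tau(q_y)S^{(\lambda)}_{\mu,y},\\
(p_\tau,p_{\tau'})=\delta_{\tau,\tau'}\,s(\tau)\prod_i\frac{\tau_i}{q_y^{\tau_i}-1}.
\end{gathered}
\end{equation}
Here $Q^\lambda_\tau$ is the Green polynomial, taken to be $0$ if $|\lambda|\ne|\tau|$. For any multiset $\tau$, the number $s(\tau)$ is the product of the factorials of its multiplicities. We omit $\mu$ when $\mu=\infty$.

For $\rho\in\cP_m$ and $\bv\in\mathbf Z$, put $k=m\gamma(\bv)$ and
\[
u^\rho_\bv=\sum_{a\in X(\FF_{q^k})}\rho(\Norm a)\,p_{k/|y_a|}(\mu(\bv),y_a),
\]
where $y_a$ is the closed point under $a$. This element has class $m\bv$. It is a nonzero multiple of the generator $T_{m\bv}^{\Norm(\widetilde\rho)}$ of \cite{Fr,Al20}. Let $\bU^\rho$ be the subalgebra generated by all $u_\bv^\rho$.

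\begin{theorem}[{\cite[Theorem 5.2]{Fr}}]\label{thm:Fr}
The algebras $\bU^\rho$, $\rho\in\cP$, commute with each other, and multiplication identifies their restricted tensor product with $\bH$.
\end{theorem}

We do not use the presentation of $\bU^\rho$ given in the same theorem; see Remark \ref{rem:sign}.

\section{Hecke operators in the Hall algebra}

\begin{definition}\label{def:G}
A \emph{coloured path} is a finite multiset $\bp$ of pairs $(\bv_j,\rho_j)\in\mathbf Z\times\cP$. Let $\rho_j\in\cP_{m_j}$ and $k_j=m_j\gamma(\bv_j)$. For $\F$ as in \eqref{eq:type} put
\[
G_\bp(\F)=q^{a(\F)/2}\sum_{(a_j)}\ \prod_j\rho_j(\Norm a_j)\prod_{\mu,y}Q^{\lambda(\mu,y)}_{\tau(\mu,y)}(q_y).
\]
Here $a_j$ runs through $X(\FF_{q^{k_j}})$. The partition $\tau(\mu,y)$ has one part $k_j/|y|$ for each $j$ such that $\mu(\bv_j)=\mu$ and $a_j$ lies over $y$.
\end{definition}

Thus $G_\bp(\F)=0$ unless the vectors $m_j\bv_j$, in order of slope, subdivide the Harder--Narasimhan polygon of $\F$. Let $u_\bp$ be the product of the $u_{\bv_j}^{\rho_j}$ in order of nondecreasing slope.

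\begin{lemma}\label{lem:basis}
We have $u_\bp=\sum_\F G_\bp(\F)\F$. These elements form an orthogonal basis of $\bH$, with
\[
(u_\bp,u_\bp)=s(\bp)\prod_j\frac{\gamma(\bv_j)N_{k_j}}{q^{k_j}-1}.
\]
Those of the single colour $\rho$ form a basis of $\bU^\rho$. The form on $\bH$ is the tensor product of the forms on the $\bU^\rho$, and $\Delta$ maps $\bU^\rho$ into its completed tensor square.
\end{lemma}

\begin{proof}
The product of the $\F_\mu$ in increasing order of slope is $q^{a(\F)/2}\F$. With \eqref{eq:mac} this gives the first formula. It also shows that ordered multiplication is an isometry from the tensor product of the Hall algebras of the $\sC_\mu$ onto $\bH$.

By \eqref{eq:mac}, each of these algebras is the symmetric algebra on the span of the power sums, with the induced form. For $a,b\in X(\FF_{q^k})$, the scalar product of $p_{k/|y_a|}(\mu,y_a)$ and $p_{k/|y_b|}(\mu,y_b)$ is $\#\{i\in\Z/k\mid\mathrm{Fr}^ia=b\}/(q^k-1)$. Orthogonality of characters now gives the second assertion.

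By Theorem \ref{thm:Fr}, $u_\bp$ is the product of its one-colour parts. Hence the spans of the one-colour basis elements already have tensor product $\bH$, and they must equal the $\bU^\rho$. The statement about the form follows, and the one about $\Delta$ follows by adjunction.
\end{proof}

The sheaves with nonzero torsion span a left ideal of $\bH$. The quotient is identified with the span $\bH^{\rm vec}$ of the vector bundles, including the zero bundle. We write $\star$ for the resulting action on $\bH^{\rm vec}$. By definition, as in \cite[Section 2]{Al20},
\begin{equation}\label{eq:hecke}
\K_x^{\oplus r}\star\E'=v^{nr|x|}\sum_\E m_{x,r}(\E,\E')\,\E .
\end{equation}

\begin{lemma}\label{lem:der}
If $p=p_j(y)$ and $f\in\bH^{\rm vec}$, then $p\star f=[p,f]$.
\end{lemma}

\begin{proof}
It suffices to show that $[p,f]$ is orthogonal to $\G\,\mathcal T$ for every bundle $\G$ and torsion sheaf $\mathcal T\ne0$. By \eqref{eq:mac}, $\Delta p=p\otimes1+1\otimes p$. The only term of $\Delta f$ whose second factor has rank zero is $f\otimes1$. Hence $(pf,\G\,\mathcal T)=(f,\G)(p,\mathcal T)=(fp,\G\,\mathcal T)$.
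\end{proof}

For $m\ge1$ define
\begin{gather*}
\nu_m=(-1)^{m-1}v^m,\qquad \omega_m=(1-q^{-m})N_m,\\
M_m(t)=\exp\sum_{k\ge1}(1-q^{-mk})N_{mk}\frac{t^k}k=\frac{Z_m(t)}{Z_m(q^{-m}t)},
\end{gather*}
where $Z_m$ is the zeta function of $X_m$ over $\FF_{q^m}$.

For the rest of this section we fix $\rho\in\cP_m$ and drop it from the notation. Put $\nu=\nu_m$, $f_d=u_{(1,d)}$ and $\kappa=(f_d,f_d)=N_m/(q^m-1)$. For primitive $\bv$ define $\theta_{k\bv}$ by
\begin{equation}\label{eq:theta}
\sum_{k\ge0}\theta_{k\bv}t^k=\exp\sum_{k\ge1}(\nu^{-k}-\nu^k)\,u_{k\bv}\frac{t^k}k .
\end{equation}

\begin{lemma}\label{lem:eigen}
We have $[u_{(0,k)},f_d]=\nu^kN_{mk}f_{d+k}$ and
\begin{equation}\label{eq:cop}
\Delta f_d=f_d\otimes1+\sum_{l\ge0}\theta_{(0,l)}\otimes f_{d-l}.
\end{equation}
\end{lemma}

\begin{proof}
The span $W$ of the $f_d$ is the rank $m$ part of $\bU^\rho\cap\bH^{\rm vec}$. It is stable under the action of torsion sheaves, by Theorem \ref{thm:Fr} and Lemma \ref{lem:der}. By Fourier inversion on $X(\FF_{q^j})$, the element $p_j(x_0)$ acts on $W$ by zero if $m\nmid j$, and by $\frac m{N_{mk}}[u_{(0,k)},-]$ if $j=mk$. Therefore
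\[
\sum_j(-1)^je_j(x_0)T^j=\exp\Big(-\sum_jp_j(x_0)T^j/j\Big)
\]
acts by a series in $T^m$.

On bundles of rank $m$, the element $e_j(x_0)$ acts by zero for $j>m$. By \eqref{eq:mac} and \eqref{eq:hecke}, $e_m(x_0)$ acts by $v^m$ times the twist by $\mathcal O(x_0)$. On $W$ this twist is the shift $z\colon f_d\mapsto f_{d+1}$. So the series acts by $1-\nu zT^m$, and $p_{mk}(x_0)$ acts by $m\nu^kz^k$. This is the first formula.

Subsheaves of bundles are bundles. By Lemma \ref{lem:basis}, $\Delta f_d$ therefore has the shape \eqref{eq:cop} with some torsion elements $\Theta_l\in\bU^\rho$ in place of $\theta_{(0,l)}$. For a partition $\tau$ of $l$ and $u=\prod_iu_{(0,\tau_i)}$, we get
\[
(\Theta_l,u)=\kappa^{-1}(f_d,uf_{d-l})=\prod_i\nu^{\tau_i}N_{m\tau_i}.
\]
By Lemma \ref{lem:basis} and \eqref{eq:theta}, this equals $(\theta_{(0,l)},u)$.
\end{proof}

\begin{remark}\label{rem:sign}
The presentation of $\bU^\rho$ stated in \cite{Fr} and used in \cite{Al20} would give $v^{mk}$ in place of $\nu^k$. The proof above shows that for even $m$ an additional sign is needed. This is why we derive the relations directly.
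\end{remark}

\begin{lemma}\label{lem:comm}
Let $\ba,\bb,\bv$ have positive rank, with $\langle\ba,\bv\rangle=1$ and $\ba+\bb=k\bv$. Then $[u_\bb,u_\ba]=\kappa\,\theta_{k\bv}$.
\end{lemma}

\begin{proof}
The product $u_\bb u_\ba\in\bU^\rho$ is supported on sheaves with slopes in $[\mu(\ba),\mu(\bb)]$. The only lattice point of the triangle $0,\ba,k\bv$ outside the line $\mathbb R\bv$ is $\ba$. Hence $u_\bb u_\ba=c\,u_\ba u_\bb+\theta$ with $\theta$ supported on $\sC_{\mu(\bv)}$.

Let $A,B$ be semistable of classes $m\ba,m\bb$. Suppose an extension of $B$ by $A$ contains a semistable subsheaf of class $m\bb$. The kernel of the map from this subsheaf to $B$ lies in $\sC_{\mu(\bb)}$ and in $A$, so it vanishes and the extension splits. The split extension has coefficient $q^{\langle A,B\rangle/2}$ both in $BA$ and in $AB$. So $c=1$.

Choose $\Psi$ as in Section 1 with $\ba\mapsto(1,0)$ and $\bv\mapsto(0,1)$. For semistable $C$ of class $mk\bv$, put $A'=\Psi A$, $B'=\Psi B[-1]$ and $C'=\Psi C$. Classes in $\Ext^1(B,A)$ with middle term $C$ correspond to injections $B'\to A'$ with cokernel $C'$. Let $e$ be their number. Since $\Hom(B,A)=0$ and $\langle C',B'\rangle=\langle B,A\rangle$,
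\[
(BA,C)=\frac{v^{-\langle B,A\rangle}e}{\#\Aut A\ \#\Aut B}=(A',C'B').
\]
The map $A\mapsto A'$ preserves labels, so it sends $u_\ba$ to $f_0$. The map $B\mapsto B'$ negates labels, so it sends $u_\bb$ to the complex conjugate of $f_{-k}$. Using \eqref{eq:cop} we find
\[
(\theta,C)=(f_0,C'f_{-k})=\kappa(\theta_{(0,k)},C')=\kappa(\theta_{k\bv},C).\qedhere
\]
\end{proof}

Define a linear map $\iota=\iota_\rho$ on Laurent polynomials by $\iota(z_1^{d_1}\cdots z_n^{d_n})=f_{d_1}\cdots f_{d_n}$. Put
\begin{equation}\label{eq:S}
\mathsf S_mF=\sum_{w\in\mathfrak S_n}F(z_{w(1)},\dots,z_{w(n)})\prod_{\substack{i<j\\ w(i)>w(j)}}M_m\Big(\frac{z_{w(j)}}{z_{w(i)}}\Big).
\end{equation}
Each factor $M_m$ is read as a power series. Only ratios $z_s/z_{s'}$ with $s<s'$ occur, so every coefficient is a finite sum.

\begin{proposition}\label{prop:gram}
Let $F,F'$ be Laurent polynomials in $n$ variables, with $F'$ real. Then $(\iota F,\iota F')=\kappa^n\CT[F'(z^{-1})\,\mathsf S_mF]$.
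\end{proposition}

\begin{proof}
We pair the $n$-fold coproduct of $f_{d_1}\cdots f_{d_n}$ with $f_{b_1}\otimes\dots\otimes f_{b_n}$. By \eqref{eq:cop}, the $n$-fold coproduct of $f_d$ is the sum of all terms
\[
\theta_{(0,l_1)}\otimes\dots\otimes\theta_{(0,l_{s-1})}\otimes f_{d-l_1-\dots-l_{s-1}}\otimes1\otimes\dots\otimes1 .
\]
Each tensor position must receive exactly one $f$. Say the $i$-th letter goes to position $w(i)$.

Position $w(j)$ then also receives a factor $\theta_{(0,l)}$ from each letter $i$ with $w(i)>w(j)$. If $i>j$, this factor stands to the right of the $f$, and only $l=0$ contributes. If $i<j$, it acts by $\star$. By Lemma \ref{lem:eigen} and \eqref{eq:theta}, it then raises the index by $l$ and multiplies by the coefficient of $t^l$ in $M_m(t)$. At the same time the index in position $w(i)$ drops by $l$. This produces the factor $M_m(z_{w(j)}/z_{w(i)})$. Finally, each position contributes $\kappa$.
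\end{proof}

\section{The formula}

For $F$ in $n$ variables and $F'$ in $n'$ variables, put
\[
F*F'=F(z_1,\dots,z_n)F'(z_{n+1},\dots,z_{n+n'}).
\]
Then $\iota(F*F')=\iota(F)\iota(F')$.

\begin{definition}\label{def:eta}
Let $\bv=(n,d)$ with $n>0$. Put $h_0=0$, $h_n=d$, and $h_i=\lceil id/n\rceil-1$ for $0<i<n$. Let $\delta_i=id/n-h_i$.

For $J\subset\{1,\dots,n-1\}$, let $w_J\in\mathfrak S_n$ be determined as follows: for $i<j$, we have $w_J(i)<w_J(j)$ exactly when the first index at which $\delta$ attains its minimum on $\{i,\dots,j-1\}$ lies in $J$. (The next proof shows that $w_J$ exists.) Put
\[
L_\bv=\sum_J(-1)^{\#J}\prod_{i=1}^nz_{w_J(i)}^{h_i-h_{i-1}}.
\]
If $\bv=k\bv_0$ with $\bv_0$ primitive, put
\[
\eta^{(m)}_\bv=\frac1{\nu_m^kN_{mk}}\sum_{l\geq1}\frac{(-1)^{l-1}\omega_m^l}l\sum_{\substack{k_1+\dots+k_l=k\\k_i\ge1}}L_{k_1\bv_0}*\dots*L_{k_l\bv_0}.
\]
Let $\bp$ be a coloured path whose vectors have positive rank, and let $\rho\in\cP_m$. List the vectors of colour $\rho$ as $\bp_\rho=(\bv_1,\dots,\bv_t)$, in any order of nondecreasing slope. Put
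\[
\eta_{\bp,\rho}=s(\bp_\rho)^{-1}\,\eta^{(m)}_{\bv_1}*\dots*\eta^{(m)}_{\bv_t}.
\]
Its number of variables, the sum of the ranks of the $\bv_i$, is denoted by $n_\rho(\bp)$.
\end{definition}

\begin{proposition}\label{prop:dual}
Let $\rho\in\cP_m$, $c=\nu_mN_m$ and $\bv=(n,d)$ with $n>0$. Then
\[
\theta_\bv=\omega_mc^{-n}\iota(L_\bv),\qquad \frac{u_\bv}{(u_\bv,u_\bv)}=c^{-n}\iota(\eta_\bv^{(m)}).
\]
\end{proposition}

\begin{proof}
Let $P_i=(i,h_i)$. Starting with $[0,n]$, cut every interval $[i,j]$ of length at least $2$ at the first interior index $l$ where $\delta$ is minimal among interior indices. Put
\[
L_{[i-1,i]}=z_1^{h_i-h_{i-1}},\qquad L_{[i,j]}=L_{[l,j]}*L_{[i,l]}-L_{[i,l]}*L_{[l,j]}.
\]
Each of $1,\dots,n-1$ is used as a cut exactly once. Expand the brackets, and let $J$ be the set of cuts at which the second term is taken. The letters then appear in the order $w_J$, so $L_{[0,n]}=L_\bv$.

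We claim that Lemma \ref{lem:comm} applies to $\ba=P_l-P_i$ and $\bb=P_j-P_l$ at every cut. For the first cut, $\delta_l=\gamma(\bv)/n$, which says that $\langle\ba,\bv/\gamma(\bv)\rangle=1$.

For any later interval, induction shows that $\delta_s\ge\delta_i$ and $\delta_s>\delta_j$ for $i<s<j$, and that $\delta_i,\delta_j$ are not both zero. So $P_l$ lies strictly below the chord $P_iP_j$. Suppose the triangle $P_iP_lP_j$ contains a lattice point $(s,h)$ other than its vertices. Then $i<s<j$ and $0<sd/n-h\le\delta_l$. Since $\delta_s\ge\delta_l$ is the least positive value of $sd/n-h$ at this abscissa, we get $sd/n-h=\delta_s=\delta_l$. The point thus lies on the side $P_iP_l$, so $s<l$, contrary to the choice of $l$. Pick's formula now gives $\langle\ba,\ba+\bb\rangle=1$, which proves the claim.

We have $\omega_m=c^2/\kappa$, and $\theta_\ba=(\omega_m/c)u_\ba$ for primitive $\ba$. Induction with Lemma \ref{lem:comm} gives $\theta_{P_j-P_i}=\omega_mc^{i-j}\iota(L_{[i,j]})$, and hence the first formula. For the second, take the logarithm of \eqref{eq:theta} and use
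\[
(u_\bv,u_\bv)=\frac{k\,\nu_m^kN_{mk}}{\nu_m^{-k}-\nu_m^k},\qquad k=\gamma(\bv).\qedhere
\]
\end{proof}

\begin{definition}\label{def:e}
Given integers $n_\rho\ge0$, almost all zero, take variables $z_\rho=(z_{\rho,1},\dots,z_{\rho,n_\rho})$. With $g_m=\gcd(m,|x|)$, define $\mathsf e_{x,r}(z)$ by
\[
\sum_r(-T)^r\mathsf e_{x,r}=\prod_{m}\prod_{\rho\in\cP_m}\prod_{i=1}^{n_\rho}\prod_{x'}\Big(1-\overline{\rho(x')}\big((-1)^{m-1}z_{\rho,i}\big)^{|x|/g_m}T^{m/g_m}\Big),
\]
where $x'$ runs through the $g_m$ closed points of $X_m$ above $x$.
\end{definition}

In Theorem A, the sum is over the pairs of coloured paths $\bp,\bq$ with vectors of positive rank such that $n_\rho(\bp)=n_\rho(\bq)=:n_\rho$ for all $\rho$. Colours that do not occur contribute a factor $1$.

\begin{proof}[Proof of Theorem A]
Write $\iota$ for the product of the maps $\iota_\rho$, and put $u_\bp^*=u_\bp/(u_\bp,u_\bp)$. By Lemma \ref{lem:basis} and Proposition \ref{prop:dual},
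\begin{equation}\label{eq:ustar}
u^*_\bp=\iota\Big(\prod_m\prod_{\rho\in\cP_m}(\nu_mN_m)^{-n_\rho(\bp)}\eta_{\bp,\rho}(z_\rho)\Big).
\end{equation}

We first compute the Hecke action on the image of $\iota$. Fix $\rho\in\cP_m$, a geometric point $a$ over $x$, and put $g=g_m$. Expand $p_j(x)$ by Fourier inversion on $X(\FF_{q^{j|x|}})$. The colour $\rho$ occurs only if $j=j'm/g$ for an integer $j'$, and then it occurs through its $m$ conjugates.

The points $\mathrm{Fr}^ia$, $0\le i<m$, meet each $x'$ exactly $m/g$ times. The norm from $\FF_{q^{j|x|}}$ to $\FF_{q^m}$ of a geometric point of $x'$ is $j'$ times the sum of the geometric points of $x'$. By Lemma \ref{lem:eigen}, $p_j(x)$ therefore acts on a letter of colour $\rho$ as multiplication by
\[
\frac mg\sum_{x'}\Big(\overline{\rho(x')}(\nu_mz)^{|x|/g}\Big)^{j'}
\]
if $j=j'm/g$, and by zero otherwise. This is the $j$-th power sum of the reciprocal roots of $\prod_{x'}\big(1-\overline{\rho(x')}(\nu_mz)^{|x|/g}T^{m/g}\big)$.

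By Lemma \ref{lem:der}, $p_j(x)$ acts as a derivation, so the power sums of the letters add. Hence $e_r(x)\star\iota(F)=v^{r|x|}\iota(\mathsf e_{x,r}F)$. Let $\Phi$ be the linear map $\E'\mapsto\sum_\E m_{x,r}(\E,\E')\E$ in rank $n$. By \eqref{eq:mac} and \eqref{eq:hecke},
\begin{equation}\label{eq:Phi}
\Phi(\iota F)=q_x^{r(n-r)/2}\,\iota(\mathsf e_{x,r}F).
\end{equation}

By Lemma \ref{lem:basis}, $\E'=(\#\Aut\E')^{-1}\sum_\bq\overline{G_\bq(\E')}u^*_\bq$, and the coefficient of $\E$ in any $f\in\bH$ is $\sum_\bp(f,u_\bp^*)G_\bp(\E)$. Thus
\[
m_{x,r}(\E,\E')=\frac1{\#\Aut\E'}\sum_{\bp,\bq}G_\bp(\E)\overline{G_\bq(\E')}\,(\Phi u_\bq^*,u_\bp^*).
\]
By \eqref{eq:Phi}, the scalar product vanishes unless $n_\rho(\bp)=n_\rho(\bq)$ for all $\rho$. In that case we evaluate it by \eqref{eq:ustar}, \eqref{eq:Phi} and Proposition \ref{prop:gram}, one colour at a time. The polynomial $\mathsf e_{x,r}$ is symmetric in each $z_\rho$, so it commutes with $\mathsf S_m$. Each variable of colour $\rho\in\cP_m$ contributes the constant $\kappa/(\nu_mN_m)^2=\omega_m^{-1}$. This gives the formula.
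\end{proof}

\begin{corollary}\label{cor:stable}
Let $\E,\E'\in\Bun_nX$ be geometrically stable, with $\det\E\cong(\det\E')(rx)$. Then
\[
m_{x,r}(\E,\E')=q_x^{r(n-r)/2}\,\omega_1^{1-n}\,\CT\Big[e_r(z_1^{|x|},\dots,z_n^{|x|})\,L_{[\E]}(z^{-1})\,\mathsf S_1L_{[\E']}\Big].
\]
\end{corollary}

\begin{proof}
Both classes are primitive. So $\bp$ and $\bq$ each consist of one vector, of a common colour $\rho\in\cP_1$. The character values cancel by the condition on determinants, and the sum over $\rho$ gives a factor $N_1$. Finally $\frac{N_1}{q-1}\big(\frac{\omega_1}{vN_1}\big)^2=\omega_1$.
\end{proof}

\begin{corollary}\label{cor:class}
Suppose that no integer $m>1$ divides all the vectors $[\E_\mu]-[\E'_\mu]$, $\mu\in\mathbb Q$. Then $m_{x,1}(\E,\E')$ depends on $x$ only through $\mathcal O_X(x)$.
\end{corollary}

\begin{proof}
Each term of $\mathsf e_{x,1}$ involves a single colour $\rho\in\cP_m$. By orthogonality it contributes only if $\bp$ and $\bq$ agree in all other colours. Then $m$ divides all $[\E_\mu]-[\E'_\mu]$, so $m=1$. The term is then $\overline{\rho(x)}z_{\rho,i}^{|x|}$.
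\end{proof}

\section{Existence of edges}

Up to and including Corollary \ref{cor:reg}, all bundles are on $\overline X$. The arguments there work over any algebraically closed field. The use of Serre duality in the next proof is related to the Poisson structures on spaces of morphisms in \cite{Po}.

\begin{theorem}\label{thm:split}
Let $A,B$ be vector bundles. Every $\phi$ in a dense open subset of $V=\Hom(A,B)$ is the direct sum of a surjection $A_1\to B_1$ and an injection $A_2\to B_2$.
\end{theorem}

\begin{proof}
Let $U\subset V$ be a dense open set over which the cokernel of the universal morphism is flat. Over $U$, the kernel and image are families of vector bundles and commute with base change. The determinant of the image defines a morphism from $U$ to a component of the Picard scheme. This morphism is constant, because $U$ is open in an affine space and the target is a curve of genus one.

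Let $\phi\in U$ have kernel $i\colon K\to A$ and image $j\colon I\to B$. Let $\xi_0\in\Ext^1(I,K)$ be the class of $A$. For $\psi\in V$, consider $\phi+\epsilon\psi$ with $\epsilon^2=0$. By flatness, its image meets $\epsilon B$ in $\epsilon I$. Hence $\psi i=j\psi_0$ for some $\psi_0\colon K\to I$. The quotient $A\to I$ deforms in the direction $\pm\psi_0$, so the bundle $I$ deforms with class $\pm\psi_0\xi_0\in\Ext^1(I,I)$. Since $\det I$ is constant, $\tr(\psi_0\xi_0)=0$ in $H^1(\mathcal O)$.

As $\Ext^2$ vanishes, $\xi_0=\xi j$ for the class $\xi$ of some extension $0\to K\to D\to B\to0$. Then $A$ is the preimage of $I$ in $D$. For all $\psi\in V$,
\[
\tr(\psi i\xi)=\tr(j\psi_0\xi)=\tr(\psi_0\xi_0)=0 .
\]
By Serre duality $i\xi=0$ in $\Ext^1(B,A)$, so $i$ extends to $s\colon D\to A$.

Put $f=s|_A$, which is the identity on $K$. The map $\phi s$ kills $K$, so it descends to $g\colon B\to I\subset B$, and $g\phi=\phi f$. Take the Fitting decompositions $A=A_1\oplus A_2$ and $B=B_1\oplus B_2$, with $f,g$ invertible on the first summands and nilpotent on the second. The map $\phi$ respects them. Moreover $K\subset A_1$ and $B_1\subset I$. So $A_1\to B_1$ is surjective and $A_2\to B_2$ is injective.
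\end{proof}

For a pair of bundles $\alpha=(A,B)$ put $[\alpha]=[B]-[A]\in\Z^2$, and order $\Z^2$ lexicographically. For pairs $\alpha_i=(A_i,B_i)$ put
\[
\{\alpha_1,\alpha_2\}=h(A_1,A_2)+h(B_1,B_2)-h(A_1,B_2)-h(B_1,A_2).
\]
This integer is given by \eqref{eq:hom}. Up to isomorphism, a pair has only finitely many decompositions $\alpha=\alpha_1\oplus\alpha_2$.

\begin{definition}\label{def:pos}
We proceed by induction on the number of indecomposable summands. A pair $\alpha$ is \emph{mixed} if $\alpha=\alpha_1\oplus\alpha_2$ with $\alpha_1$ negative, $\alpha_2$ positive, $[\alpha_1]\ne0$, $[\alpha_2]\ne0$ and $\{\alpha_1,\alpha_2\}=0$. A pair that is not mixed is \emph{positive} if $[\alpha]\ge0$, and \emph{negative} if $[\alpha]\le0$. For bundles on $X$, these terms refer to the base change to $\overline X$.
\end{definition}

\begin{lemma}\label{lem:dense}
Let $(A,B)=\alpha_1\oplus\alpha_2$. Assume there are a surjection $\phi_1\colon A_1\to B_1$ and an injection $\phi_2\colon A_2\to B_2$. Let $W\subset V$ be the set of maps that send $A_1$ onto $B_1$ and induce an injection $A/A_1\to B/B_1$. Let $\Gamma=\Aut A\times\Aut B$. Then $\Gamma W$ is dense in $V$ if and only if $\{\alpha_1,\alpha_2\}=0$.
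\end{lemma}

\begin{proof}
The sequence
\[
0\to\Hom(B_1,A_2)\to\Hom(A_1,A_2)\oplus\Hom(B_1,B_2)\xrightarrow{\partial}\Hom(A_1,B_2),
\]
with maps $s\mapsto(s\phi_1,\phi_2s)$ and $\partial(f,g)=g\phi_1-\phi_2f$, is exact. So $\dim\operatorname{coker}\partial=-\{\alpha_1,\alpha_2\}$, and in particular $\{\alpha_1,\alpha_2\}\le0$.

The set $W$ is open in a linear subspace of $V$ with quotient $\Hom(A_1,B_2)$. If $\partial$ is onto, so is the differential of $\Gamma\times W\to V$ at $(1,\phi_1\oplus\phi_2)$. Then $\Gamma W$ is dense.

For the converse, let $P\subset\Gamma$ be the stabilizer of $A_1$ and $B_1$. It has codimension $h(A_1,A_2)+h(B_1,B_2)$, so
\[
\dim(\Gamma\times^PW)=\dim V+\{\alpha_1,\alpha_2\}+h(B_1,A_2).
\]
Let $\phi\in W$, and let $s\in\Hom(B_1,A_2)\subset\Hom(B,A)$ lie in a suitable open neighbourhood of $0$. Then $(1+s\phi,1+\phi s)$ belongs to $\Gamma$ and fixes $\phi$. It moves $A_1$ to the graph of $s\phi|_{A_1}$, which determines $s$. So all nonempty fibres of $\Gamma\times^PW\to V$ have dimension at least $h(B_1,A_2)$. Density therefore forces $\{\alpha_1,\alpha_2\}\ge0$.
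\end{proof}

\begin{theorem}\label{thm:sub}
There is an injection $A\to B$ if and only if $(A,B)$ is positive. There is a surjection if and only if $(A,B)$ is negative.
\end{theorem}

\begin{proof}
We use induction on the number of indecomposable summands. We first show that $\alpha=(A,B)$ is mixed exactly when no map $A\to B$ is injective or surjective.

If $\alpha$ is mixed, the induction hypothesis and Lemma \ref{lem:dense} give a dense set $\Gamma W$. Since $[\alpha_1]$ and $[\alpha_2]$ are nonzero, its elements have nonzero kernel and nonzero cokernel. Injectivity and surjectivity are open conditions on $V$, so neither occurs.

Conversely, suppose that neither occurs. By Theorem \ref{thm:split}, one of the finitely many sets $\Gamma W$ is dense, so $\{\alpha_1,\alpha_2\}=0$ for the corresponding decomposition. Neither $\phi_1$ nor $\phi_2$ is an isomorphism, so $[\alpha_1]$ and $[\alpha_2]$ are nonzero. By induction $\alpha$ is mixed.

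To conclude, note that an injection forces $[\alpha]\ge0$ and a surjection forces $[\alpha]\le0$. In both cases equality holds only for an isomorphism.
\end{proof}

This proves Theorem B(1). Call a bundle $A$ \emph{regular} if $A\cong\bigoplus_SS^{(\ell_S(A))}$, with at most one summand for each stable bundle $S$. Let $A^{>t}$ be the sum of the $A_\mu$ with $\mu>t$, and define $A^{\ge t}$ and $A^{\le t}$ similarly. For $\alpha=(A,B)$ put $\rk_{>t}\alpha=\rk B^{>t}-\rk A^{>t}$, and define $\rk_{\le t}\alpha$ similarly.

\begin{corollary}\label{cor:reg}
A pair $\alpha=(A,B)$ of regular bundles is positive if and only if, for all $t\in\mathbb Q$,
\begin{equation}\label{eq:dom}
\rk B^{>t}-\rk A^{>t}\ \ge\sum_{\mu(S)=t}\rk S\cdot\max\big(0,\ell_S(A)-\ell_S(B)\big).
\end{equation}
\end{corollary}

\begin{proof}
An injection induces a map $A_t\to B_t$ whose kernel has rank at least the right side of \eqref{eq:dom}. The preimage of this kernel in $A^{\ge t}$ embeds into $B^{>t}$. This gives \eqref{eq:dom}.

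Suppose $\alpha$ is not positive. Then $\alpha=\alpha_1\oplus\alpha_2$ with $\{\alpha_1,\alpha_2\}=0$, where $A_1$ surjects onto $B_1$, $\rk A_1>\rk B_1$, and $A_2$ injects into $B_2$. Here $\alpha_2$ may be zero. By \eqref{eq:hom} and regularity,
\begin{multline*}
0=\{\alpha_1,\alpha_2\}=\int_{\mathbb R}\rk_{\le t}\alpha_1\cdot\rk_{>t}\alpha_2\,dt\\
-\sum_S\Big(\min\big(\ell_S(A_1),\ell_S(B_2)\big)+\min\big(\ell_S(B_1),\ell_S(A_2)\big)\Big).
\end{multline*}
Since $A_1^{\le t}$ surjects onto $B_1^{\le t}$ and $A_2^{>t}$ injects into $B_2^{>t}$, the integrand is nonpositive. It is a right-continuous step function, so it vanishes identically. The sum vanishes too, so no $S$ occurs in both $\alpha_1$ and $\alpha_2$.

Let $t$ be minimal with $A_1^{\le t}\not\cong B_1^{\le t}$. Then $\rk_{\le t}\alpha_1<0$, and so $\rk_{>t}\alpha_2=0$. Therefore
\[
\rk_{>t}\alpha=\rk_{>t}\alpha_1<-\rk_{\le t}\alpha_1=\sum_{\mu(S)=t}\rk S\cdot\big(\ell_S(A_1)-\ell_S(B_1)\big).
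\]
The last sum is at most the right side of \eqref{eq:dom}, so \eqref{eq:dom} fails.
\end{proof}

\begin{proof}[Proof of Theorem B\textup{(2)}]
The conditions are necessary by Theorem \ref{thm:sub}. Assume that they hold. Since $H^0(\mathcal O_X(x))=\FF_q$, the determinant is a homogeneous polynomial of degree $n$ on $\Hom(\E',\E)$. Every $\phi$ with $\det\phi\ne0$ is injective with cokernel $\K_x$. Thus
\begin{equation}\label{eq:inj}
m_{x,1}(\E,\E')=\#\{\phi\in\Hom(\E',\E)\mid\det\phi\ne0\}\big/\#\Aut\E'.
\end{equation}
The polynomial is nonzero by Theorem \ref{thm:sub}. If it contains the $n$-th power of a coordinate, it is nonzero at a basis vector. Otherwise its degree in each coordinate is less than $q$, and again it does not vanish on all $\FF_q$-points.
\end{proof}

The inclusions $\E(-x)\subset\E'\subset\E$ show that $m_{x,n-1}(\E,\E')\ne0$ exactly when $m_{x,1}(\E',\E(-x))\ne0$. So we also obtain the edges of $\G_{x,n-1}$.

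Now let $x$ and $r$ be arbitrary, and let $\E$ be geometrically stable. Any neighbour $\E'$ of $\E$ satisfies
\begin{equation}\label{eq:nec}
\det\E\cong(\det\E')(rx),\qquad \E'_\mu=0\ \text{ for all }\mu\ge\mu(\E).
\end{equation}
Choose $\Psi$ as in Section 1 with $\Psi\E=\K_y$, where $y$ has degree one.

\begin{corollary}
Let $q\ge nr|x|$, and let $\E'\in\Bun_nX$ satisfy \eqref{eq:nec}. Then $m_{x,r}(\E,\E')\ne0$ if and only if the pair $(\Psi(\K_x^{\oplus r})[-1],\Psi\E')$ is positive. This is always the case if $r=1$ and $\E'$ is regular over $\overline\FF_q$.
\end{corollary}

\begin{proof}
Call this pair $(A,B)$. By \eqref{eq:nec}, $A$ and $B$ are bundles of rank $\langle\E',\E\rangle=nr|x|$, and $\det B\cong(\det A)(y)$. Rotating triangles, exact sequences $0\to\E'\to\E\to\K_x^{\oplus r}\to0$ correspond to exact sequences $0\to A\to B\to\K_y\to0$. Now apply Theorem B(2).

In the last case $A$ and $B$ are regular and $A$ is semistable. All slopes of $B$ exceed $\mu(A)$, because $\langle A,\Psi\E'_\mu\rangle=|x|\rk\E'_\mu>0$ whenever $\E'_\mu\neq0$. So \eqref{eq:dom} holds.
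\end{proof}

Dualizing the bundles gives the edges that end at a geometrically stable vertex.

\section{Examples}

Write $M_1(t)=1+c_1t+c_2t^2+\cdots$. Then $c_1=\omega_1$. From $N_2=N_1(2q+2-N_1)$ we get $c_2/c_1=((q+1)^2-N_1)/q$.

\begin{example}
Let $|x|=2k$. Let $\E',\E$ be stable of classes $(2,1)$ and $(2,2k+1)$, with $\det\E\cong(\det\E')(x)$. We have $L_{(2,2k+1)}=(z_1z_2)^k(z_1-z_2)$ and $\mathsf S_1L_{(2,1)}=(z_1-z_2)(1-M_1(z_1/z_2))$. By Corollary \ref{cor:stable}, $m_{x,1}(\E,\E')$ is the coefficient of $t^{k+1}$ in
\[
q^k\,\omega_1^{-1}(1-t)^2\big(M_1(t)-1\big).
\]
For $k=1$ this is $q^2+1-N_1$.
\end{example}

\begin{example}
Let $|x|=1$. Let $\E',\E$ be stable of classes $(3,1)$ and $(3,2)$, with $\det\E\cong(\det\E')(x)$. Here $L_{(3,1)}=z_1-2z_2+z_3$ and $L_{(3,2)}=z_1z_2-2z_1z_3+z_2z_3$. The constant term in Corollary \ref{cor:stable} is $c_1(c_2-c_1)$. Hence $m_{x,1}(\E,\E')=q^2+q+1-N_1$.
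\end{example}

\begin{proposition}
Let $y',y$ be closed points of degrees $2$ and $3$. Put $\E'=S^{(1)}_{1/3,y'}$ and $\E=S^{(1)}_{1/2,y}$, which have classes $(6,2)$ and $(6,3)$. Let $x$ be the rational point with $\det\E\cong(\det\E')(x)$. Then $(\E',\E)$ is positive, and
\[
m_{x,1}(\E,\E')=(q^2+q+1)(q^2-q+1-N_1).
\]
\end{proposition}

\begin{proof}
Over $\overline\FF_q$ both bundles are sums of distinct stable bundles, and \eqref{eq:dom} holds. So the pair is positive.

Both bundles are stable on $X$. Hence the image of a nonzero map $\E'\to\E$ that is not injective has rank at most $5$, and its slopes lie strictly between $1/3$ and $1/2$. The only fraction in this range with denominator at most $5$ is $2/5$. So the image is one of the $N_1$ stable bundles $I$ of class $(5,2)$.

For the same reason, every nonzero map $\E'\to I$ is surjective and every nonzero map $I\to\E$ is injective. We have $h(\E',I)=2$, $h(I,\E)=3$ and $h(\E',\E)=6$. The number of injections $\E'\to\E$ is therefore
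\[
q^6-1-N_1\frac{(q^2-1)(q^3-1)}{q-1}.
\]
By \eqref{eq:inj}, it remains to divide by $\#\Aut\E'=q^2-1$.
\end{proof}

\begin{proof}[Proof of Theorem B\textup{(3)}]
The curve $Y^2+Y=T^3$ over $\FF_2$ has $N_1=3$ and $N_2=N_3=9$. It thus has closed points of degrees $2$ and $3$, and the multiplicity in the proposition is $7\cdot(3-3)=0$.
\end{proof}

We do not know the optimal bound on $q$ in Theorem B(2).

\end{document}
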